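# Shannon Capacity of Voltage-Gated Ion Channels at Arbitrary Signal Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest rate $C_N$ at which $N$ ion channels can transmit information from a common voltage signal to their total conductance. The signal need not be weak, every transition may depend on it, and the gating scheme may contain hidden states. We prove that $N\Gamma\le C_N\le N\Gamma+O(\sqrt N)$, where $\Gamma$ is the value of a control problem for the master equation of one channel. For two-state and Hodgkin–Huxley potassium channels we reduce $\Gamma$ to a maximum over amplitude distributions. For two-state channels we obtain a necessary and sufficient condition for a white signal to attain the capacity at every $N$, including $N=1$. For two-level signals the condition is $\theta\le0$, with an explicit number $\theta<1$. If it fails, $C_N-N\Gamma$ tends to $\frac{\lambda}{4}(1-\sqrt{1-\theta})^2$, where $\lambda$ is the gating relaxation rate. We apply the results to a potassium channel and to stochastic resonance.

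## I. INTRODUCTION

Noise can improve the transmission of a signal through a nonlinear system, an effect known as stochastic resonance (SR) [1]. After its observation in arrays of alamethicin channels [2], Goychuk and Hänggi [3] analyzed a single two-state channel by means of information theory. Their main result is a formula for the rate of information gain, i.e., of the relative entropy between driven and undriven conductance records. This rate bounds the mutual information rate from above, and they used it to approximate the capacity for weak signals. Strong signals, arrays and hidden conformations were not covered by that approximation.

Exact capacities are known in several related cases. Kabanov and Davis solved the Poisson channel [4]. Thomas and Eckford solved the discrete-time two-state receptor in which only one transition responds to the input, and posed the continuous-time problem on a general state graph [5]. They later treated $N$ such receptors [6]. They also obtained the information rate of independent, identically distributed inputs for fully observed schemes, with a capacity theorem for at most one sensitive transition [7]. Hidden states and receptor populations have been studied by Monte Carlo and linear-noise methods [8]. In discrete time, channels whose state is their previous output have been solved in the binary symmetric case [9] and, under a surjectivity condition, near the memoryless case [10].

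The capacity proofs in [5–7,9,10] show that a transmitter which observes the channel state does no better than one which does not. A voltage-gated channel has at least two sensitive transitions and no symmetry between them, and we shall see that this argument can then fail.

Here we bound the capacity without feedback directly. For an arbitrary gating scheme we determine it to leading order in $N$. For two-state channels we determine it exactly, at every $N$, whenever a white signal is optimal, and we decide when that happens. For two-level signals we treat the remaining case with an error that vanishes as $N\to\infty$.

## II. GATING MODEL

A channel has finitely many conformations. Those in a nonempty proper subset $O$ are open. The voltage is the sum of a bias $V_0$, a signal $v(t)$ and fast Gaussian noise of r.m.s. amplitude $\sigma$. As in [3], the noise enters only through the noise-averaged rates $q_{ij}(v)$.

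The signal takes values in a compact set $\mathcal V$, for example $[-A,A]$. Each rate is either identically zero or continuous and positive on $\mathcal V$, and the scheme is irreducible. The row vector of occupation probabilities obeys
$$\dot p=p\,Q(v(t)),\tag{1}$$
where $Q$ is the generator. Given the signal, the $N$ channels are independent, and each starts from a fixed law $p(0)$ with positive entries. Only the number $Y(t)$ of open channels is recorded.

An important example is a channel with $m$ identical independent gates, which conducts when all of them are active. A gate is active with probability $P$, where
$$\dot P=(1-P)k_o(v)-Pk_c(v).\tag{2}$$
The case $m=1$ is the model of [3], and $m=4$ is the Hodgkin–Huxley potassium channel [11].

A signal on $[0,T]$ is *admissible* if it is a measurable random process, chosen without access to the channel states, with
$$\frac1T\,\mathbb E\int_0^Tv(t)^2dt\le S.\tag{3}$$
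We assume $S\ge\min_{\mathcal V}v^2$. The constraint is absent if $S\ge\max_{\mathcal V}v^2$. The informational capacity, in natural units, is
$$C_N=\limsup_{T\to\infty}\frac{M_T}{T},\qquad M_T=\sup I(v;Y),\tag{4}$$
where $I$ is the mutual information between the paths on $[0,T]$ and the supremum runs over admissible signals.

## III. STATISTICS OF THE CONDUCTANCE RECORD

Let $n_\pm(t)$ count the upward and downward steps of $Y$. If $\rho_i$ is the fraction of channels in state $i$, these steps have intensities $Nf_\pm(\rho,v)$, with
$$f_+(p,v)=\sum_{i\notin O,\,j\in O}p_iq_{ij}(v),\qquad f_-(p,v)=\sum_{i\in O,\,j\notin O}p_iq_{ij}(v).\tag{5}$$

Write $\mathcal L_v$ for the law of the record given the signal. Let $\Pi$ be a reference law with the same initial distribution and with intensities $\Lambda_\pm(t)$, which may depend on the past record. The point-process likelihood formula [12] bounds the relative entropy by
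$$D(\mathcal L_v\|\Pi)\le\mathbb E\int_0^T\sum_\pm d\big(Nf_\pm(\rho,v)\,|\,\Lambda_\pm\big)dt,\qquad d(x|y)=x\ln\frac xy-x+y.\tag{6}$$
Equality holds when $f_\pm$ is replaced by its conditional mean given the past record, and (6) follows by convexity. In particular, (6) is an equality for two-state channels. For $N=1$ and constant reference rates it is then the formula of [3].

To describe rapidly fluctuating signals we use a *schedule*, a measurable family $\mu_t$ of probability laws on $\mathcal V$. Averages over $\mu$ are written $\langle\cdot\rangle_\mu$. Replacing the rates by $\langle q_{ij}\rangle_{\mu_t}$ defines probabilities $p^\mu(t)$ and a record $Y^\mu$. A schedule may be random, and it is admissible if $\mathbb E\int_0^T\langle v^2\rangle_{\mu_t}dt\le ST$. A constant, nonrandom schedule represents a *white signal*, whose values are drawn independently in time slots of vanishing length.

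All entries of the unit-time propagator of (1) are bounded below, uniformly over signals and schedules. Hence the probabilities $p_i(t)$ and the fluxes $f_\pm(p,v)$ stay bounded away from zero, and the propagator contracts vectors of zero sum exponentially. Below, $K$ denotes constants independent of $N$, $T$ and the signal.

## IV. CAPACITY AT ARBITRARY SIGNAL STRENGTH

### A. Preliminaries

If $\mathcal L$ is the unconditional law of the record, then
$$I(v;Y)=\mathbb E\,D(\mathcal L_v\|\Pi)-D(\mathcal L\|\Pi).\tag{7}$$
Dropping the last term gives the standard duality bound, which has been applied to other channels with memory [13]. We use two further standard facts [14]. Mutual information is lower semicontinuous under weak convergence of the joint law. Also, $I(X_1,\dots,X_n;Y)\ge\sum_kI(X_k;Y)$ for independent $X_k$.

For a positive function $f(v)$ define
$$\mathrm{Ent}_\mu f=\langle f\ln f\rangle_\mu-\langle f\rangle_\mu\ln\langle f\rangle_\mu .$$
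This is concave in $\mu$ and homogeneous of degree one in $f$. For every constant $r>0$,
$$\langle d(f|r)\rangle_\mu=\mathrm{Ent}_\mu f+d(\langle f\rangle_\mu|r).\tag{8}$$

Put $J(p,\mu)=\sum_\pm\mathrm{Ent}_\mu f_\pm(p,\cdot)$. Appendix A shows that every admissible random schedule satisfies
$$M_T\ge I(\mu;Y^\mu)+N\,\mathbb E\int_0^TJ(p^\mu(t),\mu_t)\,dt.\tag{9}$$
The first term is carried by the choice of schedule, and the second by the fast fluctuations around it.

### B. Arbitrary gating schemes

Define
$$\Gamma=\limsup_{T\to\infty}\ \sup_{\text{admissible }\mu}\ \frac1T\,\mathbb E\int_0^TJ(p^\mu(t),\mu_t)\,dt.\tag{10}$$
This involves only the master equation of one channel. It requires no filtering of hidden states and no entropy of a non-Markovian process.

Our first main result is that *for every gating scheme of Sec. II and every $N$,*
$$N\Gamma\le C_N\le N\Gamma+K\sqrt N.\tag{11}$$
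The lower bound follows from (9). The upper bound is proved in Appendix A.

### C. Channels with identical gates

For $m$ identical gates, $f_+=mP^{m-1}(1-P)k_o$ and $f_-=mP^mk_c$. Therefore
$$J=mP^{m-1}\big[(1-P)\,\mathrm{Ent}_\mu k_o+P\,\mathrm{Ent}_\mu k_c\big].$$
Under a constant schedule, $P$ tends to $P_\mu=\langle k_o\rangle_\mu/\langle k_o+k_c\rangle_\mu$, and $J$ tends to
$$W_m(\mu)=mP_\mu^{m-1}\,\frac{\langle k_c\rangle_\mu\mathrm{Ent}_\mu k_o+\langle k_o\rangle_\mu\mathrm{Ent}_\mu k_c}{\langle k_o+k_c\rangle_\mu}.\tag{12}$$
For $m=1$ this is the known white-signal rate [7].

Write $\mathrm{Max}_S\,\Phi$ for the maximum of $\mathbb E\,\Phi(\mu)$ over random, time-independent laws $\mu$ with $\mathbb E\langle v^2\rangle_\mu\le S$. By Carathéodory's theorem two values of $\mu$ suffice. Without the constraint (3) it is simply $\max_\mu\Phi(\mu)$.

Appendix B shows that time-dependent schedules give no advantage in (10) for this model. Thus *the capacity per channel is*
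$$\lim_{N\to\infty}\frac{C_N}N=\Gamma=\mathrm{Max}_S\,W_m.\tag{13}$$

### D. Exact capacity of two-state channels

Let $m=1$. Fix a law $\mu_*$ with $\langle v^2\rangle_{\mu_*}\le S$, and set $a=\langle k_o\rangle_{\mu_*}$ and $b=\langle k_c\rangle_{\mu_*}$. Define
$$\ell(P,\mu)=(1-P)\langle d(k_o|a)\rangle_\mu+P\langle d(k_c|b)\rangle_\mu,\qquad \mathcal K(\mu)=\ell(P_\mu,\mu).\tag{14}$$
This is the rate of information gain of [3], measured relative to the rates $a,b$ in place of the resting rates. Note that $\mathcal K(\mu_*)=W_1(\mu_*)$.

Our second main result, proved in Appendix B, is that *for each $N\ge1$,*
$$C_N=NW_1(\mu_*)\quad\Longleftrightarrow\quad \mathrm{Max}_S\,\mathcal K=\mathcal K(\mu_*).\tag{15}$$
The condition involves only stationary quantities and does not depend on $N$.

### E. Two-level signals

Let $m=1$ and $\mathcal V=\{v_0,v_1\}$, without the constraint (3). Assume $k_o(v_1)>k_o(v_0)$ and $k_c(v_1)<k_c(v_0)$, as is usual for voltage gating. If $v_1$ has probability $u$, the mean rates $a(u)=\langle k_o\rangle$ and $b(u)=\langle k_c\rangle$ are affine in $u$. Write $W(u)$ for $W_1$, and define
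$$\lambda=a+b,\quad\beta=\frac{a'}a,\quad\gamma=-\frac{b'}b,\quad L_o=\int_0^1\ln\frac{a(s)}{a(u)}ds,\quad L_c=\int_0^1\ln\frac{b(s)}{b(u)}ds.$$

Appendix C shows that $W$ has exactly one critical point $u_*$ in $(0,1)$, where it takes its maximum $W_*$. At that point
$$\theta=-\frac{2\beta\gamma}{\beta^2+\gamma^2}\,(L_o+L_c)\tag{16}$$
is less than one. Our third main result is the following alternative.

*If $\theta\le0$, then*
$$C_N=NW_*\quad\text{for every }N\ge1.\tag{17}$$

*If $\theta>0$, then $C_N>NW_*$ for every $N\ge1$, and*
$$C_N=NW_*+\frac\lambda4\left(1-\sqrt{1-\theta}\right)^2+o(1),\qquad N\to\infty.\tag{18}$$

The proofs are in Appendices C and D. The constant in (18) is attained by modulating $u$ with an Ornstein–Uhlenbeck process whose amplitude is of order $N^{-1/2}$ and whose relaxation rate is $\lambda\sqrt{1-\theta}$.

For $\theta<0$, a transmitter that could adapt $u$ to the state of a single channel would exceed $W_*$ (Appendix C). Equation (17) therefore cannot be obtained from the feedback capacity.

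## V. APPLICATION TO K$^+$ CHANNELS

We use the *Shaker* IR rates adopted in [3]. Before noise averaging, in ms$^{-1}$ and with $V$ in mV, they are
$$k_o=\frac{0.03(V+46)}{1-e^{-0.8(V+46)}},\qquad k_c=0.015\,e^{-0.038V}.\tag{19}$$
The numerical values below are direct substitutions at $\sigma=0$ and $V_0=-46$ mV, the bias found optimal in [3].

Consider first weak signals with arbitrary waveform in $[-A,A]$, without the constraint (3). Let $P_o=1-P_c$ be the resting value of $P$, and let $\beta_0=(\ln k_o)'$ and $\gamma_0=-(\ln k_c)'$, where primes now denote voltage derivatives at $v=0$. Since $\mathrm{Ent}_\mu k=k'^2\,\mathrm{Var}_\mu v/(2k)+O(A^3)$, Eq. (13) gives
$$\Gamma=mP_o^{m-1}RA^2+O(A^3),\qquad R=\frac{k_ok_c}{2(k_o+k_c)}(\beta_0^2+\gamma_0^2).\tag{20}$$
Here $R$ is the form factor of [3]. Hidden gates multiply it by $mP_o^{m-1}$.

For $m=1$, Appendix E shows that the exact formula (17), with levels $\pm A$, holds on the whole interval $[-A,A]$ for all sufficiently small $A$, provided
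$$3(\beta_0-\gamma_0)(P_o\beta_0^2-P_c\gamma_0^2)>\beta_0\gamma_0(\beta_0+\gamma_0).\tag{21}$$
For (19) we have $P_o\approx0.303$, $\beta_0=0.4$ and $\gamma_0=0.038$. The two sides are about $0.052$ and $0.0067$, so (21) holds.

Next take the two levels $\pm10$ mV, between which $k_o$ changes about 3000-fold. At $u=0.3$ we have
$$\beta\approx3.33,\quad\gamma\approx0.634,\quad L_o\approx0.206,\quad L_c\approx-0.158,\quad \frac{\mathrm{Ent}\,k_o-\mathrm{Ent}\,k_c}{\lambda}\approx0.525.$$
Equation (C1) gives $W'(0.3)<0$, so $u_*<0.3$. The concave product $a(u)b(u)$ increases on $[0,0.3]$, because $\beta>\gamma$ at its right end. Hence $L_o+L_c>0$ also at $u_*$, and $\theta<0$.

The capacity for these levels is therefore exactly $NW_*$ for every $N$, with $W_*\approx0.064$ nat/ms. Extrapolating $RA^2$ would give $0.21$ nat/ms.

The bound on the peak amplitude cannot be dropped. Give probability $S/A^2$ to $v=-A$ and the rest to $v=0$. For the rates (19), Eq. (12) yields $W_1\ge[k_o(0)+o(1)]\ln(A^2/S)$ as $A\to\infty$. Under an r.m.s. constraint alone, the capacity of this model is infinite for every $S>0$.

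Finally we consider SR. Gaussian averaging changes $\ln k_\alpha$ by $\sigma^2s_\alpha/2+O(\sigma^4)$, where $s_\alpha=k_\alpha''/k_\alpha$. The coefficient in (20) thus satisfies
$$\frac{\partial\ln(P_o^{m-1}R)}{\partial\sigma^2}\bigg|_{\sigma=0}=\frac{P_cs_o+P_os_c+(m-1)P_c(s_o-s_c)}2+\frac{\beta_0s_o'-\gamma_0s_c'}{\beta_0^2+\gamma_0^2}.\tag{22}$$
With $s_o\approx0.1067$, $s_o'\approx-0.0427$, $s_c=0.038^2$ and $s_c'=0$, this is about $-0.068+0.037(m-1)$ mV$^{-2}$.

Weak noise thus lowers the weak-signal capacity per channel for $m=1$, in agreement with [3]. For four gates with the same rates it raises it. Since (19) was fitted to a two-state scheme, this comparison only illustrates that hidden gates can change the range of bias in which SR occurs.

## VI. CONCLUSIONS

Equation (11) gives the capacity per channel of a large array for any finite gating scheme, and Eq. (13) evaluates it for potassium channels of Hodgkin–Huxley type. For two-state channels, Eq. (15) decides when a white signal is optimal and then gives the exact capacity, even for one channel. For two-level signals, Eqs. (17) and (18) determine the capacity up to $o(1)$ at every amplitude.

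We have not found the capacity at fixed $N$ when $\theta>0$, nor reduced (10) to a stationary problem for general schemes. Our optimal signals also vary faster than the total switching rate of the array. If the bandwidth is restricted, the capacities found here remain upper bounds.

## APPENDIX A: BOUNDS FOR AN ARBITRARY SCHEME

*Proof of (9).* Fix $N$ and $T$, and divide $[0,T]$ into slots of length $h$. Given the schedule, draw the signal values $v_k$ independently from the time averages $\bar\mu_k$ of $\mu_t$ over the slots. This signal is admissible, and
$$I(v;Y)=I(\mu;Y)+I(v;Y|\mu).$$

Averaged over $v_k$, the one-slot propagator of the $N$ channels differs by $O(h^2)$ from that of the schedule. The finite-dimensional laws of $Y$ given $\mu$ therefore converge to those of $Y^\mu$. Lower semicontinuity, followed by a supremum over sampling times, gives $\liminf_{h\to0}I(\mu;Y)\ge I(\mu;Y^\mu)$.

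Now fix $\mu$, and let $Z_k$ be the sign of the change of $Y$ in slot $k$. The states at the start of the slot are independent of $v_k$, so
$$\Pr(Z_k=\pm1\,|\,v_k)=Nhf_\pm(p^\mu(kh),v_k)+O(h^2).$$
We have $I(v_k;Z_k)=\sum_z\langle d(\Pr(z|v_k)\,|\Pr(z))\rangle$. Dropping the nonnegative term $z=0$ leaves
$$I(v_k;Z_k)\ge NhJ(p^\mu(kh),\bar\mu_k)-O(h^2).$$
By concavity in $\mu$ and Lipschitz continuity in $p$, the right side is at least $N\int_{\rm slot}J(p^\mu,\mu_t)dt-O(h^2)$. Summing over the independent $v_k$, averaging over $\mu$ and letting $h\to0$ proves (9).

*Upper bound in (11).* Take any admissible signal and let $p(t)$ solve (1). Let $U$ be the sequence of vectors $p(k\epsilon)$, $k\le T/\epsilon$, rounded to a grid of spacing $\epsilon$. Since $|\dot p|\le K$, each entry has at most $K$ possible values given the preceding one. The entropy of $U$ is thus at most $KT/\epsilon$, and
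$$I(v;Y)\le KT/\epsilon+I(v;Y|U).\tag{A1}$$

Let $\mu_t$ be the conditional law of $v(t)$ given $U$. This is an admissible random schedule. The mean $\bar p=\mathbb E[p|U]$ satisfies $|p-\bar p|\le K\epsilon$. Hence $\dot{\bar p}=\bar p\langle Q\rangle_{\mu_t}+O(\epsilon)$, with an error vector of zero sum. The contraction property of Sec. III gives $|p(t)-p^\mu(t)|\le K\epsilon$ at all times.

Conditionally on $U$, apply (6) and (7) with the reference intensities $Nr_\pm(t)$, where $r_\pm=\langle f_\pm(p^\mu,\cdot)\rangle_{\mu_t}$. Given the signal, $f_\pm(\rho,v)$ has mean $f_\pm(p,v)$ and variance at most $K/N$. The identity (8) and the inequality $d(x|y)\le(x-y)^2/y$ then give
$$\mathbb E\big[d(f_\pm(\rho,v)|r_\pm)\,\big|\,v\big]\le d(f_\pm(p,v)|r_\pm)+\frac KN\le d(f_\pm(p^\mu,v)|r_\pm)+K\epsilon+\frac KN.$$
The average of the last $d$ given $U$ is $\mathrm{Ent}_{\mu_t}f_\pm(p^\mu,\cdot)$. Consequently
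$$I(v;Y)\le N\,\mathbb E\int_0^TJ(p^\mu,\mu_t)dt+KT(\epsilon^{-1}+N\epsilon+1).$$
The choice $\epsilon=N^{-1/2}$ completes the proof.

## APPENDIX B: REDUCTION TO STATIONARY LAWS

Let $g(P,\mu)$ be continuous, and concave in $\mu$. Let $P(t)$ solve (2) with rates averaged over $\mu_t$. We claim that
$$\lim_{T\to\infty}\ \sup_{\text{admissible }\mu}\frac1T\,\mathbb E\int_0^Tg(P(t),\mu_t)\,dt=\mathrm{Max}_S\ g(P_\mu,\mu).\tag{B1}$$
This is the occupation-measure argument for control systems with one state variable; cf. [15].

Time-independent random laws attain the right side. For the converse, take $T_n\to\infty$ and any admissible schedules. Choose $t$ uniformly in $[0,T_n]$. By compactness, the law of $(P(t),\mu_t)$ converges along a subsequence. The limit obeys $\mathbb E\langle v^2\rangle_\mu\le S$.

For any continuous $\psi$, the integral $\int_0^T\psi(P)\dot P\,dt$ is bounded. In the limit, therefore,
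$$\mathbb E\big[\psi(P)\,\langle(1-P)k_o-Pk_c\rangle_\mu\big]=0.$$
Thus $\bar\mu=\mathbb E[\mu|P]$ satisfies $P=P_{\bar\mu}$ almost surely. Jensen's inequality gives $\mathbb E\,g(P,\mu)\le\mathbb E\,g(P_{\bar\mu},\bar\mu)$, and $\bar\mu$ has the same mean power as $\mu$. This proves (B1). Taking $g=J$ proves (13).

*Sufficiency in (15).* Let $\Pi_0$ describe $N$ channels with the constant rates $a,b$. By (6),
$$D(\mathcal L_v\|\Pi_0)=N\int_0^T\ell(P,\delta_{v(t)})\,dt.$$
Equations (7) and (B1) give $C_N\le N\,\mathrm{Max}_S\mathcal K$, while (9) gives $C_N\ge NW_1(\mu_*)$.

*Necessity in (15).* Apply (7) to $I(\mu;Y^\mu)$ and use (8). Then (9) becomes
$$M_T\ge N\,\mathbb E\int_0^T\ell(P,\mu_t)dt-D(\mathcal L\|\Pi_0),\tag{B2}$$
where $\mathcal L$ is now the unconditional law of $Y^\mu$.

Suppose that a random law $\tilde\mu$ meets the power constraint and that $\mathbb E\mathcal K(\tilde\mu)=\mathcal K(\mu_*)+\delta$ with $\delta>0$. In each block of length $\tau$, independently, use a fresh copy of $\tilde\mu$ with probability $\epsilon$, and use $\mu_*$ otherwise.

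Under $\mu_*$, both $\ell-\mathcal K(\mu_*)$ and $\dot P$ are multiples of $P-P_{\mu_*}$. So there is a constant $c$ for which $\ell-\mathcal K(\mu_*)-c\dot P$ vanishes on those blocks. On a block using $\tilde\mu$, its expected integral is at least $\tau\delta-K$, because $P$ relaxes exponentially. Fix $\tau$ with $\tau\delta-K\ge1$.

Given the past record, the next block has law $(1-\epsilon)\Pi_0+\epsilon\tilde\Pi$, where both components start from the present value of $Y$. Since the rates are bounded above and below, the likelihood ratio $d\tilde\Pi/d\Pi_0$ grows at most exponentially with the number of steps. That number is dominated by a Poisson variable, so $\chi^2(\tilde\Pi\|\Pi_0)$ is bounded by a constant $K_{N,\tau}$.

The inequality $D\le\chi^2$ and the chain rule bound the last term of (B2) by $K_{N,\tau}\epsilon^2$ per block. Hence
$$C_N\ge NW_1(\mu_*)+\frac{N\epsilon-K_{N,\tau}\epsilon^2}{\tau},$$
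which exceeds $NW_1(\mu_*)$ for small $\epsilon$.

## APPENDIX C: THE CRITERION FOR TWO-LEVEL SIGNALS

Put $j=ab/\lambda$ and $c=(\mathrm{Ent}\,k_o-\mathrm{Ent}\,k_c)/\lambda$. The $u$-derivatives of $\mathrm{Ent}\,k_o$ and $\mathrm{Ent}\,k_c$ are $a\beta L_o$ and $-b\gamma L_c$. Hence
$$W'=j\beta(L_o-c)-j\gamma(L_c+c).\tag{C1}$$
At any critical point $u_*\in(0,1)$, therefore,
$$\beta(L_o-c)=\gamma(L_c+c)=\frac{\beta\gamma}{\beta+\gamma}(L_o+L_c).\tag{C2}$$

The two terms of (C1) are the partial derivatives of the information rate when $u$ may be chosen separately in the closed and the open state. They are nonzero if $\theta\neq0$, which justifies the remark on feedback in Sec. IV E.

From now on all coefficients are evaluated at $u_*$. Set
$$w=u-u_*,\qquad x=P-a/\lambda,\qquad F=j(\beta^2+\gamma^2),\qquad B_0=j(\beta+\gamma).$$
The mean rates are $a(1+\beta w)$ and $b(1-\gamma w)$. Denote their sum by $\lambda_w$. Equation (2) becomes
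$$\dot x=-\lambda_wx+B_0w=-\lambda x+B(x)w,\tag{C3}$$
where
$$B(x)=(1-P)a\beta+Pb\gamma=B_0-(a\beta-b\gamma)x>0.$$

The function (14) is affine in each of $x$ and $w$:
$$\ell=W(u_*)-\lambda cx+j(\beta L_o-\gamma L_c)w-(a\beta L_o+b\gamma L_c)xw.$$
By (C2) the coefficient of $w$ is $cB_0$. Using (C3), (C2) and (16), we obtain the exact identities
$$\ell=W(u_*)+c\dot x+Gxw=W(u_*)+\Big[c+\frac{Gx}{B(x)}\Big]\dot x+\frac{G\lambda x^2}{B(x)},\tag{C4}$$
with
$$G=-\frac{\lambda\beta\gamma(L_o+L_c)}{\beta+\gamma}=\frac{\theta\lambda F}{2B_0}.$$
Moreover, (8) gives
$$J=\ell-\tfrac12Fw^2+O(|x|w^2+|w|^3).\tag{C5}$$
In a stationary state $x=B_0w/\lambda_w$, so
$$W(u_*+w)=W(u_*)-\tfrac12(1-\theta)Fw^2+O(|w|^3).\tag{C6}$$

The function $a(s)b(s)$ is positive and concave on $[0,1]$. Away from $u_*$ it lies strictly above the tent function that vanishes at $0$ and $1$ and agrees with it at $u_*$. Integrating the logarithm gives $L_o+L_c>\int_0^1\ln s\,ds=-1$. Since $0<2\beta\gamma/(\beta^2+\gamma^2)\le1$, it follows that $\theta<1$.

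By (C6), every interior critical point is then a strict local maximum. Since $W$ vanishes at $0$ and $1$ and is positive between them, there is exactly one.

Finally, setting $\dot x=0$ in (C4) gives $\mathcal K=W_*+G\lambda x^2/B(x)$. The condition in (15) thus holds precisely when $\theta\le0$. This proves (17) and the strict inequality for $\theta>0$.

## APPENDIX D: THE CONSTANT TERM

Let $0<\theta<1$ and $\nu=\lambda\sqrt{1-\theta}$. In this Appendix $\rho=Y/N$, with left limits taken in all stochastic integrands and intensities. Put
$$d\tilde n_+=dn_+-N(1-\rho)a\,dt,\qquad d\tilde n_-=dn_--N\rho b\,dt.$$

### 1. Upper bound

Fix a signal path, so that $w(t)\in\{-u_*,1-u_*\}$ and $x(t)$ are deterministic. We construct a reference law that tracks $x(t)$ from the record alone.

*An estimator of $x$.* Let $y=\rho-a/\lambda$. Define $r(0)=0$ and
$$dr=-\lambda r\,dt+\frac{\gamma b\rho\,d\tilde n_++\beta a(1-\rho)\,d\tilde n_-}{N},\qquad z=y-\frac{\gamma-\beta}{F}\,r.\tag{D1}$$
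The drifts of $d\tilde n_+$ and $d\tilde n_-$ are $N(1-\rho)a\beta w\,dt$ and $-N\rho b\gamma w\,dt$. They cancel in (D1), so $\mathbb Er=0$ and $\mathbb Ey=\mathbb Ez=x$.

The third absolute moments of $y-x$ and $z-x$ are $O(N^{-3/2})$, uniformly in time. For $y$ this holds because $Y$ is binomial. The variable $r$ is an exponentially weighted martingale integral with jumps $O(1/N)$ at rate $O(N)$, so Bernstein's inequality applies.

We have $N\,\mathrm{Var}\,y=P(1-P)=j/\lambda+O(|x|)$. The quantities $S_1=N\,\mathrm{Cov}(y,r)$ and $S_2=N\,\mathrm{Var}\,r$ obey
$$\begin{aligned}
\dot S_1&=-(\lambda+\lambda_w)S_1+j^2\big[\gamma(1+\beta w)-\beta(1-\gamma w)\big]+O(|x|+N^{-1}),\\
\dot S_2&=-2\lambda S_2+j^3\big[\gamma^2(1+\beta w)+\beta^2(1-\gamma w)\big]+O(|x|+N^{-1}).
\end{aligned}$$
At $w=0$, and without the error terms, the stationary values are $j^2(\gamma-\beta)/(2\lambda)$ and $j^3(\beta^2+\gamma^2)/(2\lambda)$.

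The deviation $e$ of either quantity from this value satisfies $\dot e=-\omega(t)e+c_1w+O(|x|+N^{-1})$, with a constant $c_1$ and $\lambda\le\omega(t)\le K$. By (C3), $e-c_1x/B_0$ satisfies the same equation without the term $c_1w$. The matrix $\Sigma(t)$, defined as $N$ times the covariance matrix of $(y,z)$, therefore obeys
$$\int_0^T|\Sigma-\Sigma^0|\,dt\le K\Big(1+\int_0^T|x|\,dt+\frac TN\Big)\tag{D2}$$
for a constant matrix $\Sigma^0$. The stationary values above give
$$\Sigma^0_{zz}=\frac j\lambda-\frac{j(\gamma-\beta)^2}{2\lambda(\beta^2+\gamma^2)}=\frac{B_0^2}{2\lambda F}.\tag{D3}$$

*The reference law.* Let $\mathcal X$ be the interval of stationary values of $x$ for $0\le u\le1$. The value of $w$ that holds $x$ fixed is $\eta(x)=\lambda x/B(x)$.

Fix $\zeta_0\in(1-\sqrt{1-\theta},1)$. On $\mathcal X$ put $\kappa(x)=\zeta(x)\eta(x)$. Here $\zeta$ is smooth, takes values in $[\zeta_0,1]$, equals $\zeta_0$ near $0$, and equals $1$ outside a small neighborhood of $0$ chosen below. Extend $\kappa$ smoothly to the real line, constant near $\pm\infty$, keeping $1+\beta\kappa$ and $1-\gamma\kappa$ positive.

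Let $\Pi$ have the intensities $N(1-\rho)a[1+\beta\kappa(z)]$ and $N\rho b[1-\gamma\kappa(z)]$. It does not depend on the signal. By (6),
$$D(\mathcal L_v\|\Pi)=N\int_0^T\big[\ell-\mathbb E\,\Psi(y,z,w)\big]dt,\tag{D4}$$
where, with $\kappa=\kappa(z)$,
$$\Psi=(1-\rho)a\big[(1+\beta w)\ln(1+\beta\kappa)-\beta\kappa\big]+\rho b\big[(1-\gamma w)\ln(1-\gamma\kappa)+\gamma\kappa\big].$$

*Contribution of the means.* The function $\ell-\Psi(x,x,w)$ is affine in $w$, and $w=\eta(x)+\dot x/B(x)$. Replacing $w$ by $\eta(x)$ changes it by a total time derivative, whose integral is bounded. For $x\in\mathcal X$, Eq. (8) shows that the result of this replacement is
$$W(u_*+\eta)+(1-P)a\,d(1+\beta\eta\,|\,1+\beta\kappa)+Pb\,d(1-\gamma\eta\,|\,1-\gamma\kappa).\tag{D5}$$
By (C6), this equals
$$W_*-\tfrac12F\big[1-\theta-(1-\zeta)^2\big]\eta^2+O(|x|^3),$$
uniformly for $\zeta\in[\zeta_0,1]$. The bracket is bounded below by a positive number.

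Choose the neighborhood so small that the cubic term is at most half the quadratic one there. Outside it, (D5) equals $W(u_*+\eta)<W_*$. Thus (D5) is at most $W_*-\delta x^2$ throughout $\mathcal X$, for some $\delta>0$. The distance from $x(t)$ to $\mathcal X$ decays exponentially, so
$$\int_0^T[\ell-\Psi(x,x,w)]\,dt\le W_*T-\delta\int_0^Tx^2dt+K.\tag{D6}$$

*Contribution of the fluctuations.* Taylor's formula in $(y,z)$ gives
$$N\,\mathbb E[\Psi(y,z,w)-\Psi(x,x,w)]=\tfrac12\mathrm{tr}\big[\nabla^2\Psi(0,0,w)\,\Sigma\big]+O(|x|+N^{-1/2}).$$
In the time integral we may replace $\Sigma$ by $\Sigma^0$, at the cost stated in (D2). The Hessian is affine in $w$, and $|\int w\,dt|\le K(1+\int|x|\,dt)$ by (C3). We may therefore also set $w=0$ at the same cost.

Up to cubic terms, $\Psi(y,z,0)=-\frac12F(\zeta_0\lambda z/B_0)^2$. By (D3) the trace term then equals $-\zeta_0^2\lambda/4$. Combining this with (D4) and (D6) yields
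$$D(\mathcal L_v\|\Pi)\le\Big(NW_*+\frac{\zeta_0^2\lambda}4+\frac K{\sqrt N}\Big)T+\int_0^T\big(K|x|-\delta Nx^2\big)dt+KN.$$
The last integrand is at most $K^2/(4\delta N)$, and all bounds are uniform in the signal. We apply (7), and let first $T\to\infty$, then $N\to\infty$, and finally $\zeta_0\downarrow1-\sqrt{1-\theta}$. This proves the upper bound in (18).

### 2. Lower bound

On successive blocks of length $\tau$, let $\xi(t)$ consist of independent copies of a centered stationary Gaussian process with covariance
$$s^2e^{-\nu|t|},\qquad s^2=\frac{\lambda^2-\nu^2}{2\nu F}.$$
Use the schedule $w=\xi/\sqrt N$, truncated at $\pm\min(u_*,1-u_*)$. We evaluate the two terms of (9). The initial transient decays exponentially and does not affect their rates.

By (C3), apart from this transient, $\sqrt N\,x$ has bounded moments. It approaches $X(t)=B_0\int_0^te^{-\lambda(t-t')}\xi(t')dt'$ in mean square, uniformly in $t$. Equations (C4) and (C5) then show that the second term of (9), per unit time, is $NW_*+o(1)$ plus the time average of $\mathbb E[GX\xi-F\xi^2/2]$. As $\tau\to\infty$ this average tends to
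$$s^2\Big(\frac{GB_0}{\lambda+\nu}-\frac F2\Big)=-\frac{\lambda^2-\nu^2}{4\lambda}.\tag{D7}$$

For the first term, form on each block the observable process
$$Z(t)=N^{-1/2}\int^t(\beta\,d\tilde n_+-\gamma\,d\tilde n_-),$$
started at the beginning of the block. Consider any sequence of blocks that start after time $N$, and condition on $\xi$ in the block. As $N\to\infty$, we have $\rho\to a/\lambda$ in probability. The drift $\sqrt N\,w[(1-\rho)a\beta^2+\rho b\gamma^2]$ of $Z$ tends to $F\xi$. Its jumps vanish, and the rate of its predictable quadratic variation tends to $F$.

By the martingale central limit theorem [16], $Z$ converges in law to $F\int\xi\,dt+\sqrt F\,\mathcal W$, where $\mathcal W$ is a Wiener process independent of $\xi$. Let $I_\tau$ be the mutual information between $\xi$ and this limit on one block.

The record depends on $\xi$ only through the schedule, so $I(\mu;Y^\mu)=I(\xi;Y^\mu)$. Independence of the blocks of $\xi$ and lower semicontinuity show that this is at least $I_\tau/\tau-o(1)$ per unit time.

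By Duncan's theorem [17], $I_\tau$ is $F/2$ times the integrated mean-square filtering error. That error tends to the positive root $e_\infty$ of the Kalman–Bucy equation [12]
$$Fe_\infty^2+2\nu e_\infty=2\nu s^2,$$
namely $e_\infty=(\lambda-\nu)/F$. Hence $I_\tau/\tau\to(\lambda-\nu)/2$. Adding (D7), we obtain
$$\liminf_{N\to\infty}(C_N-NW_*)\ge\frac{\lambda-\nu}2-\frac{\lambda^2-\nu^2}{4\lambda}=\frac{(\lambda-\nu)^2}{4\lambda}.$$
This completes the proof of (18).

## APPENDIX E: WEAK SIGNALS ON AN INTERVAL

Let the rates be smooth, with $\beta_0,\gamma_0>0$, and let $\mu_*$ be the law that maximizes $W$ on the levels $\pm A$. Then $\beta=2A\beta_0+O(A^2)$ and $\gamma=2A\gamma_0+O(A^2)$.

Put $\epsilon=\frac12-u_*$. The equation $W'=0$ first gives $(\beta^2+\gamma^2)\epsilon=O(A^3)$, so $\epsilon=O(A)$. Up to $O(A^3)$, therefore,
$$L_o=\beta\epsilon-\frac{\beta^2}{24},\qquad L_c=-\gamma\epsilon-\frac{\gamma^2}{24},\qquad c=\frac{P_o\beta^2-P_c\gamma^2}8.$$
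Solving $\beta L_o-\gamma L_c=(\beta+\gamma)c$ for $\epsilon$ gives
$$L_o+L_c=\frac{(\beta+\gamma)\big[3(\beta-\gamma)(P_o\beta^2-P_c\gamma^2)-\beta\gamma(\beta+\gamma)\big]}{24(\beta^2+\gamma^2)}+O(A^3).$$
Thus (21) implies $\theta<0$ for small $A$.

It remains to include the intermediate voltages. For fixed $P\in[0,1]$ set $H=c+Gx/B(x)$, which is $O(A^2)$, and define
$$\phi(v)=\ell(P,\delta_v)-H\big[(1-P)k_o(v)-Pk_c(v)\big].$$
By (C4), $\phi(\pm A)\le W_*$. For small $A$ we also have, uniformly in $P$ and $|v|\le A$,
$$\phi''=(1-P)\frac{k_o'^2}{k_o}+P\frac{k_c'^2}{k_c}+O(A)>0.$$
Hence $\phi\le W_*$ on the whole interval.

Now take any law $\mu$ on $[-A,A]$, set $P=P_\mu$ and average over $\mu$. The term containing $H$ vanishes, leaving $\mathcal K(\mu)\le W_*$. Equation (15) gives $C_N=NW_*$ for every $N$.
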